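# Birational integrators that preserve energy and volume beyond quartic potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** McLachlan, McLaren and Quispel showed that $\ddot x=-K\nabla W(x)$, $x\in\mathbb R^n$, has a second-order birational discretization with a modified energy and a modified measure when $W$ is a polynomial of degree $d\le4$. We raise this degree bound for every $n\ge2$ and prove that it cannot be raised for $n=1$. For $d\le 2n+2$ we preserve Liouville measure and a polynomial modified energy. For $n\geq 2$ and $d\le2^{n-2}+2$ we preserve Liouville measure and the original energy, with any prescribed order of accuracy. For indefinite $K$ no degree bound is needed.

## 1. Introduction

Let $K$ be a real symmetric nonsingular $n\times n$ matrix. Let $W$ be a real polynomial on $\mathbb R^n$ of degree $d$, with top homogeneous part $W_d$. The equation $\ddot x=-K\nabla W(x)$ has energy and vector field

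$$H=\tfrac12p^TKp+W(x),\qquad X=\sum_{j=1}^nX_j,\qquad X_j=(Kp)_j\,\partial_{x_j}-W_{x_j}\,\partial_{p_j}.$$

### Definitions

Let $\mathcal R$ be the ring of real rational functions of the phase variables and the step size $h$ that can be written with a denominator identically equal to $1$ at $h=0$. An element of $\mathcal R$ that equals $1$ at $h=0$ is a unit, so maps with components in $\mathcal R$ are closed under composition. An element that vanishes at $h=0$ is divisible by $h$ in $\mathcal R$.

A family $\phi_h$ of birational maps of phase space is *regular* if $\phi_h$ and $\phi_h^{-1}$ have components in $\mathcal R$. On a given compact set, such a family has no poles for small $h$.

A *birational integrator of order $r\ge1$* for $X$ is a regular family with $\phi_h=\exp(hX)+O(h^{r+1})$. It is *self-adjoint* if $\phi_{-h}=\phi_h^{-1}$, and it *preserves volume* if $\det D\phi_h=1$. A *modified energy* is an $H_h\in\mathcal R$ with $H_h\circ\phi_h=H_h$ and $H_0=H$.

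### Known results

Kahan's method preserves a modified energy and a modified measure for cubic Hamiltonians [1]. Its multistep extension [2] treats higher degrees but enlarges the phase space.

Hone and Quispel [3] introduced the polar map for higher-order equations and found its invariants for $n=1$, $d\le4$. McLachlan, McLaren and Quispel [4] proved that for **$d\le4$ and every $n$** the polar map, a birational integrator of order 2, has a rational modified energy and a modified invariant measure. Suris [5] gave a new derivation of the integral. Gießing and Suris [6] extended it to equations of order $m$ with $d\le m+2$, which for $m=2$ is again $d\le4$. To my knowledge these are the best degree bounds for birational integrators on the original phase space.

Without requiring birationality, McLachlan and Quispel [7] preserved $H$ and volume exactly for most cubic potentials and most quartic potentials without cubic terms. Tupper [8] proved a non-existence result for methods meant to preserve both for all smooth Hamiltonians.

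### New results

**Theorem 1 (exact conservation).** *Suppose that one of the following holds:*

- *(a) $K$ is indefinite, and $d$ is arbitrary;*
- *(b) $n\ge2$ and $d\le2^{n-2}+2$;*
- *(c) $n\ge3$, $d$ is even, and $d\le2^{n-1}+2$;*
- *(d) $n=2$, $d=4$, and $W_4$ is not a product of real linear forms.*

*Then for every $r$ there is a self-adjoint birational integrator of order $r$ for $X$ that preserves both $H$ and volume.*

In particular, if $\{H\le E\}$ is compact, then for small $h$ the integrator is an analytic diffeomorphism of this set, and its orbits there never meet a pole.

**Theorem 2 (modified energy).** *If $n\ge1$ and $d\le2n+2$, then $X$ has a volume-preserving birational integrator of order 2 with a polynomial modified energy $H_h=H+O(h^2)$.*

**Theorem 3 (sharpness for $n=1$).** *Let $n=1$.*

- *(a) A birational integrator preserving $H$ exists if and only if $d\le2$.*
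- *(b) A birational integrator with a modified energy exists if and only if $d\le4$. For $d\ge5$, every invariant in $\mathbb C(h,x,p)$ of a birational integrator lies in $\mathbb C(h)$.*

For definite $K$, the degree bounds compare as follows.

| $n$ | 1 | 2 | 3 | 4 | 5 | 6 | 8 |
|---|---|---|---|---|---|---|---|
| Modified energy and measure [3–6] | 4 | 4 | 4 | 4 | 4 | 4 | 4 |
| Modified energy, exact volume (Theorem 2) | 4 | 6 | 8 | 10 | 12 | 14 | 18 |
| Both exact, any order (Theorem 1(b)) | – | 3 | 4 | 6 | 10 | 18 | 66 |
| The same for even $d$ (Theorem 1(c)) | – | – | 6 | 10 | 18 | 34 | 130 |

Our maps are explicit, but they differ from the polar map and need not commute with linear symmetries. Corollary 9 shows that this loss is unavoidable. For the equations of order $m\ge3$ considered in [6], Proposition 5 gives exact conservation in every degree. I do not know the optimal degree bound for definite $K$ and $n\ge2$, and I make no claim about computational efficiency.

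Section 2 applies standard splitting and composition [7, 14, 15]. The main constructions are in Sections 3 and 4.

## 2. Splitting

Given a polynomial $H$, let $\mathfrak g$ be the set of vector fields that have a birational integrator preserving $H$ and volume. Polynomial automorphisms have constant Jacobian, so $\mathfrak g$ does not depend on the choice of polynomial coordinates. In particular, it is invariant under polynomial automorphisms that preserve $H$.

**Lemma 4.** *The set $\mathfrak g$ is a real vector space. Each of its elements has self-adjoint birational integrators of arbitrarily high order that preserve $H$ and volume.*

*Proof.* If $\phi_h$ and $\psi_h$ are integrators for $Y$ and $Z$, then $\phi_{ah}\circ\psi_{bh}$ is one for $aY+bZ$.

The integrator $\phi_{-h/2}^{-1}\circ\phi_{h/2}$ is self-adjoint and hence of order 2. If $\chi_h$ is self-adjoint of order $2k$, and $2a+b=1$, $2a^{2k+1}+b^{2k+1}=0$, then $\chi_{ah}\circ\chi_{bh}\circ\chi_{ah}$ is self-adjoint of order $2k+2$ (see [14] and [15, §§II.3–II.4]). All these operations retain regularity and both conservation laws. ∎

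The change $(x,p)\mapsto(Bx,B^{-T}p)$ replaces $K$ by $BKB^T$.

**Proof of Theorem 1(a).** The null vectors of a nonsingular indefinite form span $\mathbb R^n$. Indeed, in a basis where the form is $\operatorname{diag}(\pm1)$, they include $e_j\pm e_k$ whenever the $j$th and $k$th signs differ. We may therefore assume that $K_{jj}=0$ for all $j$.

Then $(Kp)_j$ is constant along $X_j$, so the flow of $X_j$ is polynomial:

$$x\mapsto x+h(Kp)_je_j,\qquad p\mapsto p-e_j\int_0^hW_{x_j}\big(x+t(Kp)_je_j\big)\,dt.$$

Since $X_jH=0$ and $\operatorname{div}X_j=0$, we have $X_j\in\mathfrak g$. Apply Lemma 4. ∎

**Proposition 5.** *Let $m\ge3$, let $J$ be nonsingular with $J^T=(-1)^mJ$, and let $W$ be any polynomial. In the variables $y_j=x^{(j)}$, $0\le j<m$, the equation $x^{(m)}=-J\nabla W(x)$ has birational integrators of every order that preserve volume and the energy*

$$H=\tfrac12\sum_{j=1}^{m-1}(-1)^{j-1}y_j^TJ^{-1}y_{m-j}+W(y_0).$$

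*Proof.* Split the vector field as $Y+Z$, where

$$Y:\ \dot y_0=y_1,\quad \dot y_{m-1}=-J\nabla W(y_0);\qquad Z:\ \dot y_j=y_{j+1}\quad(1\le j\le m-2),$$

and unlisted components are zero. Both fields are divergence-free. Both have polynomial flows, because $y_1$ is constant along $Y$ and $Z$ is linear and nilpotent.

We have $dH=\sum_{j=1}^{m-1}(-1)^{j-1}y_j^TJ^{-1}dy_{m-j}+dW$. Hence $YH=0$ and

$$ZH=\sum_{j=2}^{m-1}(-1)^{j-1}y_j^TJ^{-1}y_{m+1-j}.$$

Replacing $j$ by $m+1-j$ and transposing shows that this sum equals its negative. So $Y,Z\in\mathfrak g$, and Lemma 4 applies. ∎

It remains to prove Theorems 1 and 2 for definite $K$. The substitution $p\mapsto-p$ turns the system with data $(K,W)$ into the one with data $(-K,-W)$. After a linear change we may therefore assume that **$K=I$**.

## 3. Exact conservation for definite kinetic energy

We use two momenta to build an energy-preserving involution that rotates a plane in position space. This works when the rest of the energy has angular frequency at most 3. Each of the other $n-2$ momenta is used to roughly halve the frequency.

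Let $G$ be a real polynomial on $\mathbb C\times\mathbb R^N$, with coordinates $(z,y)$. The monomial $z^a\bar z^by^\gamma$ has *weight* $a-b$. Write $G_j$ for the part of $G$ of weight $j$, so that $G_{-j}=\overline{G_j}$. We say that $G$ has *frequency at most $l$* if $G_j=0$ for $j>l$. We call $G$ *$l$-normal* if, in addition, $G_l=cz^l$ for a constant $c\ne0$.

Let $\xi$ be the rotation field $\dot z=iz$, $\dot y=0$.

### 3.1. The involution

Adjoin a coordinate $u=u_1+iu_2\in\mathbb C$ and let

$$2H=G(z,y)+|u|^2.$$

For a vector field $\eta$ on $(z,y)$-space, put

$$Y(\eta)=u_2\,\eta-(\eta H)\,\partial_{u_2}.$$

This depends linearly on $\eta$.

**Lemma 6.** *If $G$ has frequency at most 3, then $Y(\xi)\in\mathfrak g$.*

*Proof.* **A change of coordinates.** Put

$$\beta=h^2G_3,\qquad\alpha=\frac{h^2G_2}{1+|\beta|^2},$$

and replace $u$ by the coordinate $\zeta$ defined by

$$hu=(\zeta+\alpha-1)+\beta(\bar\zeta-\bar\alpha+1).\tag{1}$$

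The right side is real-affine in $\zeta$, with determinant $1-|\beta|^2$. Thus $\zeta\in\mathcal R\otimes\mathbb C$, and

$$\zeta=1+hu-h^2(G_2+2G_3)+O(h^3).\tag{2}$$

With $\mu=\alpha-1$, equation (1) gives

$$h^2|u|^2=(1+|\beta|^2)(|\zeta|^2+|\mu|^2)+2(1-|\beta|^2)\operatorname{Re}(\bar\zeta\mu)+2\operatorname{Re}\big(\beta(\bar\zeta^2-\bar\mu^2)\big).$$

Expanding $\mu$ produces the terms $-2(1+|\beta|^2)\operatorname{Re}\alpha$ and $-2\operatorname{Re}\beta$. These cancel the parts of $h^2G$ of weights $\pm2$ and $\pm3$. What remains is

$$2h^2H=h^2G_0+(1+|\beta|^2)(|\zeta|^2+|\alpha|^2+1)-2\operatorname{Re}A,\tag{3}$$

where

$$A=(1-|\beta|^2)(\zeta-\alpha\bar\zeta)-h^2G_1-\beta\bar\zeta^2-2\beta\bar\alpha+\bar\beta\alpha^2.$$

**The map.** For $|\lambda|=1$ let $R_\lambda(z,y,\zeta)=(\lambda z,y,\lambda\zeta)$. This rotation multiplies $G_1,\alpha,\beta$ by $\lambda,\lambda^2,\lambda^3$ respectively. It therefore multiplies $A$ by $\lambda$ and fixes the other terms on the right of (3). Define

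$$\sigma_h(w)=R_{\lambda(w)}w,\qquad\lambda=\bar A/A.$$

Then $A\circ\sigma_h=\bar A$. It follows that $\sigma_h$ is a rational involution, and by (3) it preserves $H$.

**The Jacobian.** Locally write $\lambda=e^{i\theta}$ with $\theta=-2\arg A$, and let $\Xi$ be the generator of the rotations $R_\lambda$. In the coordinates $(z,y,\zeta)$,

$$D\sigma_h=R_\lambda(I+\Xi\otimes d\theta),\qquad\det D\sigma_h=1+\Xi\theta=-1.$$

The Jacobian $h^{-2}(1-|\beta|^2)$ of the change (1) is invariant under $\sigma_h$. So the determinant is also $-1$ in the coordinates $(z,y,u)$.

**Regularity and consistency.** Put $\Gamma=G_1+2G_2+3G_3$. By (2),

$$A=1+hu-h^2\Gamma+O(h^3).\tag{4}$$

Hence $\lambda=\bar A^2/|A|^2$ lies in $\mathcal R\otimes\mathbb C$, and $\lambda=1-2ihu_2+O(h^2)$.

Write $\sigma_h(z,y,u)=(\lambda z,y,u')$. The quantity $hu'$ is the right side of (1) with $\zeta,\alpha,\beta$ replaced by $\lambda\zeta,\lambda^2\alpha,\lambda^3\beta$. It lies in $\mathcal R\otimes\mathbb C$ and vanishes at $h=0$. Thus $u'\in\mathcal R\otimes\mathbb C$, and $\sigma_h$ is regular.

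We have $\xi H=\operatorname{Re}(i\Gamma)=-\operatorname{Im}\Gamma$. Substituting (4) in $A\circ\sigma_h=\bar A$ now gives

$$u'=\bar u+h(\Gamma-\bar\Gamma)+O(h^2)=\bar u-2ih\,\xi H+O(h^2).$$

So $\sigma_0$ is the reflection $u\mapsto\bar u$, which also preserves $H$ and has determinant $-1$. Moreover,

$$\sigma_0\circ\sigma_h=\mathrm{id}-2hY(\xi)+O(h^2).$$

The required integrator is $\sigma_0\circ\sigma_{-h/2}$. ∎

### 3.2. Halving the frequency

A *step* replaces $G(z,y)$ by

$$G(z,y)+\big(q+g(z,y)\big)^2,$$

where $g$ is a real polynomial and $q$ is a new real variable of weight zero. In later steps, $q$ is counted among the variables $y$.

**Lemma 7.**

- *(i) If $G$ has frequency at most $2k-1$, one step makes it $2k$-normal.*
- *(ii) If $G$ is $2k$-normal and $k\le l<2k$, one step gives frequency at most $l$. If $l>k$, the result can be made $l$-normal.*
- *(iii) If $G$ is $2k$-normal, $s\ge1$ and $2\le 2k\le2^{s+1}+2$, then at most $s$ steps give frequency at most 3.*

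*Proof.* (i) Take $g=z^k+\bar z^k$.

(ii) We seek $g=\sum_{a=1}^k(g_a+\bar g_a)$ with $g_a$ of weight $a$. For $j>k$, the part of weight $j$ of $G+(q+g)^2$ is

$$G_j+\sum_{\substack{a+b=j\\1\le a,b\le k}}g_ag_b.$$

We want this to equal $T_j$, where $T_j=z^l$ if $j=l$ and $T_j=0$ otherwise.

Write $G_{2k}=cz^{2k}$ and take $g_k=\gamma z^k$ with $\gamma^2=-c$. This settles $j=2k$. For $j=2k-1,\dots,k+1$ in turn, the condition is

$$2\gamma z^kg_{j-k}=T_j-G_j-\sum_{\substack{a+b=j\\ j-k<a,b<k}}g_ag_b.$$

The right side is already known. It is a polynomial of weight $j>k$, so it is divisible by $z^k$. This defines a polynomial $g_{j-k}$ of weight $j-k$.

(iii) If $k\le3$, apply (ii) with $l=k$. If $k\ge4$, then $s\ge2$. Let $l$ be the least even integer greater than $k$. Then $l<2k$, and $k\le2^s+1$ implies $l\le2^s+2$. Apply (ii) and use induction on $s$. ∎

### 3.3. Proof of Theorem 1(b)–(d)

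The hypotheses are unchanged by permuting coordinates. By Lemma 4, it therefore suffices to show that $X_1\in\mathfrak g$. Put $u=p_2+ip_1$ and $r_j=p_{j+2}$ for $1\le j\le n-2$. Then

$$2H=2W(x)+\sum_jr_j^2+|u|^2,\qquad X_1=Y(\partial_{x_1}).$$

**Choice of a plane.** We choose $e\in\mathbb C^n$ whose real and imaginary parts span a plane $\Pi$ containing the first basis vector $e_1$.

- If $d\le3$, take any such $e$.
- In case (d), take a zero of $W_4$ that is not proportional to a real vector. Here $\Pi=\mathbb R^2$.
- Otherwise take $e=e_1+iv$ with $v\in\mathbb R^n\setminus\mathbb Re_1$ and $W_d(e)\ne0$. This is possible because $v\mapsto W_d(e_1+iv)$ is a nonzero polynomial.

Choose a basis $f_1,\dots,f_{n-2}$ of a complement of $\Pi$, and write

$$x=Ze+\bar Z\bar e+\sum_jy_jf_j.$$

Fix any centre $c\in\mathbb C$ and put $z=Z-c$. As a polynomial in $(z,\bar z,y)$, the potential $W$ has frequency at most $d$. Its part of weight $d$ is $W_d(e)z^d$.

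**Reduction to frequency 3.** At most $n-2$ steps reduce $2W$ to frequency at most 3:

- If $d\le3$, or in case (d), no step is needed.
- If $d\ge4$ is even and (b) or (c) holds, then $n\ge3$, $d\le2^{n-1}+2$, and $2W$ is $d$-normal. Use Lemma 7(iii) with $s=n-2$.
- If $d\ge5$ is odd, then (b) gives $n\ge4$ and $d+1\le2^{n-2}+2$. Use Lemma 7(i), and then Lemma 7(iii) with $s=n-3$.

Add steps with $g=0$ until there are exactly $n-2$. They define a triangular polynomial change of coordinates

$$r_j=q_j+g^{(j)}(z,y,q_1,\dots,q_{j-1}),$$

in which $2H=G(z,y,q)+|u|^2$ with $G$ of frequency at most 3. By Lemma 6, $Y(\xi)\in\mathfrak g$, where $\xi$ rotates $z$ with $y$ and $q$ fixed.

**Averaging.** In the original coordinates, triangularity gives

$$\xi=\xi_c+\sum_jb_j(x,r_1,\dots,r_{j-1})\,\partial_{r_j}.$$

Here the $b_j$ are polynomials, and $\xi_c$ is the field $\dot Z=i(Z-c)$ with $y$ and all momenta fixed.

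For $\varepsilon\in\{\pm1\}^{n-2}$, the map $r_j\mapsto\varepsilon_jr_j$ preserves $H$. It carries $Y(\xi)$ to $Y(\xi^\varepsilon)$, where

$$\xi^\varepsilon=\xi_c+\sum_j\varepsilon_j\,b_j(x,\varepsilon_1r_1,\dots,\varepsilon_{j-1}r_{j-1})\,\partial_{r_j}.$$

So $Y(\xi^\varepsilon)\in\mathfrak g$. The $j$th summand is odd in $\varepsilon_j$, so the average of all the $\xi^\varepsilon$ is $\xi_c$. Since $\mathfrak g$ is a vector space, $Y(\xi_c)\in\mathfrak g$.

This holds for every $c$. The difference $\xi_c-\xi_0$ is the constant field $\dot Z=-ic$, and these fields give all translations along $\Pi$. One of them is $\partial_{x_1}$. Hence $X_1=Y(\partial_{x_1})\in\mathfrak g$. ∎

## 4. Proof of Theorem 2

We use the root-exchanging involutions of QRT maps and their higher-dimensional analogues [9, 10]. Coordinatewise updates of a polarized energy also occur in discrete gradient methods [11, 12]. The gain in degree comes from using different orthonormal frames at alternate time levels.

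### 4.1. Polarization in two frames

**Lemma 8.** *There are two orthonormal coordinate systems $\ell_1,\dots,\ell_n$ and $\ell_{n+1},\dots,\ell_{2n}$ on $\mathbb R^n$ with the following property. For every $W$ of degree at most $2n+2$, there is a polynomial $U(a,b)$ on $\mathbb R^n\times\mathbb R^n$ such that $U(x,x)=W(x)$ and $U$ has degree at most 2 in each of the coordinates $a_j=\ell_j(a)$ and $b_j=\ell_{n+j}(b)$.*

*Proof.* Identify Euclidean $\mathbb R^n$ with the space of real functions

$$f(\theta)=\sum_{k=0}^{n-1}c_ke^{i(2k-n+1)\theta},\qquad c_{n-1-k}=\bar c_k,\qquad\|f\|^2=\sum_k|c_k|^2.$$

For $1\le j\le n$ put

$$\ell_j(f)=n^{-1/2}f(j\pi/n),\qquad\ell_{n+j}(f)=n^{-1/2}f\big((j-\tfrac12)\pi/n\big).$$

Both systems are orthonormal by the discrete Parseval identity. Any $n$ of the $2n$ forms are linearly independent, because $e^{i(n-1)\theta}f(\theta)$ is a polynomial of degree less than $n$ in $e^{2i\theta}$.

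We claim that, for $k\le2n+2$, the products $\prod_j\ell_j^{k_j}$ with all $k_j\le2$ and $\sum_jk_j=k$ span the homogeneous polynomials of degree $k$. (Statements of this kind are familiar in zonotopal algebra [13].) This is clear for $k=0$.

A product of this type of degree $k-1\le2n+1$ has at most $n$ exponents equal to 2. At least $n$ forms therefore have exponent at most 1, and these forms span all linear forms. So the product, multiplied by any linear form, is a combination of products of the required type. The claim follows by induction.

Expand $W$ in these products. To obtain $U$, evaluate the first $n$ forms at $a$ and the last $n$ at $b$. ∎

For example, let $n=2$ and take the forms $x_1,\ x_2,\ (x_1\pm x_2)/\sqrt2$. For $W=x_1^6$ one can use

$$U=4a_1^2b_1^2b_2^2+\tfrac12a_1^2a_2^2(b_1^2+6b_1b_2+b_2^2).$$

### 4.2. The integrator and its invariants

Put $\tau=h/4$ and

$$P(a,b)=\frac{|b-a|^2}{2\tau^2}+U(a,b).$$

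As a function of any one coordinate $t\in\{a_j,b_j\}$, this has the form $c_2t^2+c_1t+c_0$ with $c_2\not\equiv0$. The involution $t\mapsto-t-c_1/c_2$, with the other coordinates fixed, preserves $P$ and has Jacobian $-1$. Call it $s_j$ when $t=a_j$ and $t_j$ when $t=b_j$. Define

$$S=s_n\circ\dots\circ s_1,\qquad T=t_n\circ\dots\circ t_1,$$

$$F_S(x)=-2\nabla_aU(x,x),\qquad F_T(x)=-2\nabla_bU(x,x).$$

Differentiating $U(x,x)=W(x)$ gives $F_S+F_T=-2\nabla W$. Finally, put

$$C(x,v)=(x,x+\tau v),\qquad\kappa(x,p)=\big(x,\,p+\tfrac\tau2F_T(x)\big),$$

$$\phi_h=(C\kappa)^{-1}\,T^{-1}S^{-1}TS\,(C\kappa).$$

The map $C\kappa$ has constant Jacobian, and the middle factor consists of $4n$ involutions. So $\phi_h$ preserves volume. It also preserves the polynomial

$$H_h=P\circ C\circ\kappa=\tfrac12|v|^2+U(x,x+\tau v),\qquad v=p-\tau\nabla_bU(x,x).$$

The terms $\mp\tau\,p\cdot\nabla_bU(x,x)$ cancel, so $H_h=H+O(h^2)$.

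### 4.3. Regularity and order

Write $(a,b)=(x+\tau w,x)$. Then $P=\tfrac12|w|^2+U(x+\tau w,x)$, and in the first frame $s_j$ acts by

$$w_j\mapsto w_j-2\,\frac{w_j+\tau U_{a_j}}{1+\tau^2U_{a_ja_j}}.$$

This is a regular family that reduces to $w_j\mapsto-w_j$ at $\tau=0$. Consequently

$$S^{\pm1}(x-\tau v,\,x)=(x+\tau v',\,x)$$

defines regular families $k_S^\pm(x,v)=(x,v')$ with $v'=v+O(\tau)$.

The derivative of a quadratic vanishes midway between the two points exchanged by its involution. Hence

$$\tfrac12(v_j'-v_j)+\tau U_{a_j}(x+\tau w^{(j)},x)=0,$$

where $w^{(j)}$ is the mean of the values of $w$ just before and just after $s_j$ is applied. Coordinates already treated equal $v_k'$, and those not yet treated equal $-v_k$. For $S^{\pm1}$ we therefore have $w^{(j)}_k=\pm\operatorname{sgn}(j-k)v_k+O(\tau)$. It follows that

$$v'=v+\tau F_S(x)\pm\tau^2B_S(x)v+O(\tau^3),\tag{5}$$

with $(B_S)_{jk}=-2\operatorname{sgn}(j-k)\,U_{a_ja_k}(x,x)$.

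In the same way, $T^{\pm1}(x,x-\tau v)=(x,x+\tau v')$ defines regular families $k_T^\pm$. They satisfy (5) with $F_T$ and a matrix $B_T$.

Let $D(x,v)=(x+\tau v,v)$. Following the four sweeps in order gives

$$C^{-1}T^{-1}S^{-1}TSC=k_T^-D\,k_S^-D\,k_T^+D\,k_S^+D.$$

So $\phi_h$ is regular. Each factor on the right is $\mathrm{id}+O(\tau)$. The terms $\pm\tau^2B_Sv$ and $\pm\tau^2B_Tv$ therefore contribute additively modulo $\tau^3$, and they cancel.

Put $k_S(x,v)=(x,v+\tau F_S(x))$. The corresponding map for $F_T$ is $\kappa^2$, so

$$\phi_h=(\kappa Dk_SD\kappa)^2+O(\tau^3).$$

Using $F_S+F_T=-2\nabla W$, direct expansion gives

$$\kappa Dk_SD\kappa(x,p)=\big(x+2\tau p-2\tau^2\nabla W,\ \ p-2\tau\nabla W-2\tau^2(\operatorname{Hess}W)p\big)+O(\tau^3).$$

This is $\exp(2\tau X)+O(\tau^3)$. Hence $\phi_h=\exp(hX)+O(h^3)$, which proves Theorem 2. ∎

## 5. One degree of freedom

Let $n=1$ and $d\geq 3$. If $E$ is not a critical value of $W$, the curve $p^2=2(E-W(x))$ is irreducible of genus $\lfloor(d-1)/2\rfloor$.

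**Proof of Theorem 3(a).** For $d\le2$, the implicit midpoint rule is a birational integrator preserving $H$. For $d\ge3$, choose a point $w$ on a noncritical level curve. If $\phi_h$ preserved $H$, then $h\mapsto\phi_h(w)$ would be a nonconstant rational map from a line to a curve of positive genus. This is impossible. ∎

**Proof of Theorem 3(b).** Existence for $d\le4$ follows from Theorem 2 and was known from [3].

Let $d\ge5$ and let $\phi_h$ be a birational integrator. Put $L=\mathbb C(h,x,p)$, let $\sigma f=f\circ\phi_h$, and let $F$ be the fixed field of $\sigma$. Suppose that $F\ne\mathbb C(h)$. We show that the invariant curves have genus at most 1, and then that this bound passes to $h=0$. The second assertion is a case of the classical principle that genus does not increase under reduction; we prove the case needed.

Let $\nu$ be the order of vanishing at $h=0$. Tildes denote residues and residue fields, so $\tilde L=\mathbb C(x,p)$. For $\nu(f)\ge0$, consistency gives

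$$\sigma f=f+hX\tilde f+O(h^2).\tag{6}$$

*Step 1: the generic invariant curve has genus at most 1.* If $f\notin F$, write $\sigma f-f=h^jg$ with $\nu(g)=0$. Then

$$\sigma^kf-f=h^j(g+\sigma g+\dots+\sigma^{k-1}g).$$

By (6), the bracket has residue $k\tilde g\ne0$ for $k\ge1$. So $f$ has an infinite orbit and is transcendental over $F$.

Thus $F$ is algebraically closed in $L$. By (6), $x\notin F$, so $\sigma$ has infinite order. Since $F$ contains an element transcendental over $\mathbb C(h)$, the extension $L/F$ has transcendence degree 1.

Let $\Omega$ be an algebraic closure of $F$. Then $M=L\otimes_F\Omega$ is the function field of a curve over $\Omega$ with an automorphism of infinite order. Curves of genus at least 2 have finite automorphism groups, so the genus is at most 1. We can therefore write

$$M=\Omega(t,y),\qquad y^2=Q(t),\qquad\deg Q\in\{1,3\}.$$

Extend $\nu$ to $M$. The value groups of $M$ and $\Omega$ are both $\mathbb Q$, and $\tilde\Omega$ is an algebraic closure of $\tilde F$.

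*Step 2: $\tilde M$ contains a function field of genus at least 2 over $\tilde\Omega$.* By (6), $X$ annihilates $\tilde F$, and hence $\tilde F(H)$. Since $Xx\ne0$, the element $x$ is transcendental over $\tilde F(H)$.

Suppose $H$ were transcendental over $\tilde F$. Then $H$ and $x$ would be algebraically independent over $\tilde F$. They would also be independent over $F$, because a relation can be scaled so that its coefficients have minimum value 0 and then reduced. This contradicts Step 1.

So $H\in\tilde\Omega$ and $x\notin\tilde\Omega$. Since $H\notin\mathbb C$, it is not a critical value of $W$. The subfield $\tilde\Omega(x,p)\subset\tilde M$, in which $p^2=2(H-W(x))$, thus has genus $\lfloor(d-1)/2\rfloor\ge2$.

*Step 3: $\tilde M$ has genus at most 1 over $\tilde\Omega$.* We use the fundamental inequality of valuation theory [16, §3.3]: the residue degrees of the distinct extensions of a valuation to a finite field extension sum to at most the degree of that extension. Here $[M:\Omega(t)]=2$.

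By Step 2, the residue field of $\Omega(t)$ is therefore transcendental over $\tilde\Omega$. Every element of $\Omega(t)$ of value 0 is a product of a constant of value 0 and integer powers of linear polynomials of value 0. So one such linear polynomial has transcendental residue. Rename it $t$.

The value of a polynomial in $t$ is now the minimum of the values of its coefficients, and the residue field of $\Omega(t)$ is $\tilde\Omega(\tilde t)$. Rescale $y$ by an element of $\Omega$ so that $\nu(y)=0$. Then $\tilde y^2=\tilde Q(\tilde t)\ne0$, with $\deg\tilde Q\le3$. There are two cases.

- If $\tilde y\notin\tilde\Omega(\tilde t)$, the inequality gives $\tilde M=\tilde\Omega(\tilde t,\tilde y)$, which has genus at most 1.
- Otherwise choose $f\in\Omega(t)$ with $\tilde f=\tilde y$. Then $\nu(y-f)>0=\nu(-y-f)$. So $\nu$ and its conjugate under $y\mapsto-y$ are distinct extensions. The inequality gives $\tilde M=\tilde\Omega(\tilde t)$, which has genus 0.

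By Riemann–Hurwitz, a curve of genus at most 1 cannot cover one of genus at least 2. This contradicts Step 2, so $F=\mathbb C(h)$. ∎

**Corollary 9.** *Let $n\ge2$, $K=I$, $W=|x|^6$ and $R=\operatorname{diag}(1,-1,\dots,-1)$. Birational integrators with a modified energy exist, but none commutes with the symmetry $(x,p)\mapsto(Rx,Rp)$.*

*Proof.* Existence follows from Theorem 2. An integrator commuting with this symmetry would preserve its fixed plane, and so would its inverse. Elements of $\mathcal R$ can be restricted to that plane. We would obtain a birational integrator with a modified energy for $n=1$ and $W=x^6$, contrary to Theorem 3(b). ∎

Runge–Kutta–Nyström methods commute with linear symmetries, and the polar map is equivalent to such a method [3, 4]. No method of that class can therefore give the conclusion of Theorem 1 or Theorem 2 for all sextic potentials.
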